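\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,braket,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Qone}{\mathrm{Q}^1}
\newcommand{\Done}{\mathrm{D}^1}

\title{\bf Optimal de-Merlinization of quantum protocols\\
with applications to random access codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a verifier receives a trusted quantum state and an untrusted
witness of $w$ qubits. How many copies of the trusted state does it need in
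order to dispense with the witness? We show that
$O((w+\log(1/\delta))/\varepsilon^2)$ copies suffice, where $\varepsilon$ is
the completeness--soundness gap and $\delta$ is the target error. The bound is
independent of the dimension of the trusted state, and it is optimal even when
everything is classical. It follows that a one-way protocol with an $a$-qubit
message and a $w$-qubit witness can be simulated without a witness using
$O(a(w+1))$ qubits. This removes the factor $\log^2 w$ from Aaronson's
de-Merlinization theorem (2006), and proves his conjecture that random access
to $N$ bits with the help of Merlin requires $a(w+1)=\Omega(N)$. We also show
that, measured in relative entropy, the worst-case price of a $D$-dimensional
quantum witness is exactly $\ln D$.
\end{abstract}

\section{Introduction}

A short classical proof can be eliminated by repetition. Suppose that a
verifier draws a sample from an unknown distribution and checks it against a
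$w$-bit proof. With $O(w+1)$ samples it can estimate the acceptance
probabilities of all $2^w$ proofs at once, and so it no longer needs the prover.

For quantum samples and quantum proofs, this argument breaks down. Let $M$ be
the accepting operator of a verifier that holds a trusted state $\rho$ and a
witness in a register $W$ of dimension $D=2^w$. The quantity of interest is
\begin{equation}\label{eq:value}
   v(\rho)=\max_{\varphi}\ \tr\big[M(\rho\otimes\proj{\varphi})\big],
\end{equation}
where $\varphi$ ranges over the unit vectors of $W$. A net for these vectors
has size doubly exponential in $w$. Parallel repetition reduces the error, but
it also lengthens the witness. The in-place amplification of Marriott and
Watrous~\cite{MW05} keeps the witness short, but it has to reflect about the
verifier's initial state, which is now unknown.

Aaronson~\cite{Aar06} showed that $O(w\log^2 w)$ copies of $\rho$ nevertheless
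suffice. He called this \emph{de-Merlinization}, and used it to prove
$\mathrm{QMA/qpoly}\subseteq\mathrm{PSPACE/poly}$. The central example is
random access coding. Alice encodes $N$ bits in $a$ qubits, and Bob must verify
any one of these bits with the help of $w$ qubits from Merlin. Classically, the
trade-off is $a(w+1)=\Omega(N)$, and this is tight. In the quantum case
Aaronson obtained $a(w+1)=\Omega(N/\log^2N)$, and he conjectured that the
factor $\log^2 N$ can be removed~\cite[Sections 1 and 3.1]{Aar06}. We prove
this conjecture by determining the number of copies up to a constant factor in
every parameter.

\subsection{Results, techniques, and discussion}

We group the results under three headings. Formal definitions appear in
Section~\ref{sec:prelim}.

\paragraph{1. Removing a quantum witness.}
Our main theorem matches the classical union bound.

\begin{theorem}\label{thm:main}
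Let $0\preceq M\preceq I$ act on $A\otimes W$, and let $D=\dim W$. Let
$0\le s<c\le1$, $\varepsilon=c-s$ and $0<\delta\le1/3$. There is a projector
$T$ on $A^{\otimes n}$, with
\[
   n=O\!\left(\frac{\log D+\log(1/\delta)}{\varepsilon^2}\right),
\]
such that, for every state $\rho$ on $A$,
\[
  v(\rho)\ge c\ \Longrightarrow\ \tr[T\rho^{\otimes n}]\ge1-\delta,
  \qquad
  v(\rho)\le s\ \Longrightarrow\ \tr[T\rho^{\otimes n}]\le\delta .
\]
The implied constant is absolute.
\end{theorem}

The proof has two steps. In the first, we replace the maximum
in~\eqref{eq:value} by a single observable. Let $k$ copies of $A$ share
\emph{one} witness register, let $S$ be the sum of the $k$ corresponding copies
of $M$, and put
\[
    F=\frac1{\theta k}\ln\tr_W e^{\theta S}
\]
for a small $\theta>0$. This operator acts on the copies of $A$ alone. The
operator Jensen inequality shows that $F$ dominates the empirical acceptance
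probability of every witness simultaneously. A Chernoff bound for the
noncommuting terms of $S$ shows that $F$ rarely exceeds $v(\rho)$ by much.
Measuring $F$ therefore gives a test with constant completeness and
exponentially small soundness. This already suffices for the conjecture.

The second step reduces the completeness error. Majority voting would cost
$\log D\cdot\log(1/\delta)$, and we want the sum of these terms. We use the
fact that the first test remains complete on every state, entangled or not,
that differs from $\rho^{\otimes k}$ in at most $j\approx\varepsilon^2k$
positions. We show that any test with this property can be converted, on twice
as many copies, into one with completeness error $2^{1-j}$.

\paragraph{2. One-way communication.}
An $(a,w)$-protocol for a function $f(x,y)$ is a one-way protocol in which Bob
receives $a$ qubits from Alice and $w$ qubits from Merlin. Write $\Qone(f)$ and
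$\Done(f)$ for the quantum and deterministic one-way complexities without
Merlin.

\begin{theorem}\label{thm:comm}
Suppose that a partial or total Boolean function $f$ has an $(a,w)$-protocol,
where $a\ge 1$.
\begin{enumerate}
\item There is a quantum one-way protocol for $f$ with error $\delta\le1/3$
and cost $O(a(w+\log(1/\delta)))$. In particular, $\Qone(f)=O(a(w+1))$.
\item If $f$ is total and Bob's input has $\ell\ge1$ bits, then
$\Done(f)=O(a(w+\ell))$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Aaronson's conjecture]\label{cor:rac}
Every $(a,w)$-protocol for random access coding of $N$ bits satisfies
$a(w+1)=\Omega(N)$.
\end{corollary}

For comparison, the bounds in~\cite{Aar06} are $\Qone(f)=O(aw\log^2w)$ and
$\Done(f)=O(\ell\,aw\log^3w\log a)$, the latter holding for partial functions
as well. The same paper gives a classical $(a+O(\log N),w)$-protocol for random
access coding whenever $aw\ge N$, and notes that $a=\Omega(\log N)$ is always
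necessary. Hence the optimal message length is $\Theta(N/(w+1)+\log N)$,
whether the messages are classical or quantum.

\paragraph{3. Optimality, and the exact exponent.}
A standard classical example shows that Theorem~\ref{thm:main} is tight
(Lemma~\ref{lem:lower}). In terms of relative entropy, the agreement with the
classical case extends to the constants. Let
$d(c\|s)=c\ln\frac cs+(1-c)\ln\frac{1-c}{1-s}$, and let
$\mathrm{KL}(\cdot\|\cdot)$ denote quantum relative entropy in nats.

\begin{theorem}\label{thm:exact}
Let $0<s<c<1$. Let $\Omega_1$ be a mixture of states $\rho^{\otimes k}$ with
$v(\rho)\ge c$, and let $\Omega_0$ be a mixture of states $\rho^{\otimes k}$
with $v(\rho)\le s$. Then
\[
   \mathrm{KL}(\Omega_1\|\Omega_0)\ \ge\ k\,d(c\|s)-\ln D .
\]
For each $c,s,D$ there is a classical example in which the difference between
the two sides tends to zero as $k\to\infty$.
\end{theorem}

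\subsection{Related work}

Aaronson's argument amplifies the protocol in two stages and then tries
classical witnesses one after another, using a quantum OR bound. Harrow, Lin
and Montanaro~\cite{HLM17} found a gap in that bound and gave a corrected
procedure, which restores the de-Merlinization theorem. We know of no later
improvement to the factor $w\log^2w$. Quantum threshold search~\cite{BO21}
handles a finite list of measurements, and its cost grows with the logarithm of
the length of the list. For a net of witnesses, that logarithm is of order $D$.
Some restriction on the prover is necessary in any such result: Raz~\cite{Raz05}
showed that quantum advice and interaction together decide every language.

Several of our tools are adapted from earlier work. Bounding a largest
eigenvalue by the trace of an exponential is the method of Ahlswede and
Winter~\cite{AW02}. Here the trace is partial, because the matrix entries are
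themselves noncommuting observables. Lemma~\ref{lem:chernoff} conjugates by an
exponential weight, in the manner of Combes and Thomas~\cite{CT73}. The idea of
testing against the spectrum of an average of projectors comes
from~\cite{HLM17}. Lemma~\ref{lem:boost} plays the role that the blowing-up
lemma~\cite{AGK76} plays for classical product measures.

\subsection{Open questions}

Our bounds concern copies and communication only, and we make no claim about
the gate complexity of $T$. In particular, we do not improve the containment
$\mathrm{QMA/qpoly}\subseteq\mathrm{PSPACE/poly}$. Aaronson also asked about
quantum advice combined with two unentangled witnesses~\cite{Aar06}. Our method
does not answer this, since the partial trace defining $F$ ranges over
entangled witnesses too. Finally, we prove the second part of
Theorem~\ref{thm:comm} only for total functions.

\paragraph{Organization:} Section~\ref{sec:prelim} fixes notation.
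Section~\ref{sec:first} constructs the test with constant completeness, and
Section~\ref{sec:second} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:comm} treats communication. Section~\ref{sec:exact} proves
optimality and Theorem~\ref{thm:exact}.

\section{Definitions, preliminaries, and basic properties}\label{sec:prelim}

All spaces are finite-dimensional, $\norm{\cdot}$ is the Euclidean or operator
norm, and tensor factors of the identity are omitted. We write
$x_+=\max\{x,0\}$.

\begin{definition}[Value]
Let $0\preceq M\preceq I$ act on $A\otimes W$. For a state $\rho$ on $A$, set
$\Phi(\rho)=\tr_A[M(\rho\otimes I)]$. This operator on $W$ is positive
semidefinite, and the \emph{value} in~\eqref{eq:value} is
$v(\rho)=\norm{\Phi(\rho)}$.
\end{definition}

\begin{definition}[$(a,w)$-protocol]
An $(a,w)$-protocol for a partial Boolean function $f$ consists of an $a$-qubit
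state $\rho_x$ for each input of Alice and an operator
$0\preceq M_y\preceq I$ on $a+w$ qubits for each input of Bob. The value of
$\rho_x$ with respect to $M_y$ must be at least $2/3$ if $f(x,y)=1$, and at
most $1/3$ if $f(x,y)=0$. \emph{Random access coding} is the function
$f(x,i)=x_i$, where $x\in\{0,1\}^N$ and $i\in\{1,\dots,N\}$.
\end{definition}

The next definition makes precise what it means to differ from a product state
in few positions.

\begin{definition}[Excitations]\label{def:exc}
Let $\psi\in H=A\otimes R$ purify $\rho$. On $H^{\otimes k}$, let $G_i$ be the
projector $\proj\psi$ on the $i$th factor, and put
\[
    N_i=I-G_i,\qquad \mathsf N=\sum_{i=1}^kN_i .
\]
We let $\calE_j(\psi)$ be the span of the eigenvectors of $\mathsf N$ with
eigenvalue at most $j$. Thus $\calE_0(\psi)$ is spanned by $\psi^{\otimes k}$.
\end{definition}

Purifications are used only in the analysis. Every measurement that we
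construct acts trivially on the registers $R$, and none depends on $\rho$.

On $A^{\otimes k}\otimes W$, let $M_i$ be $M$ acting on the $i$th copy of $A$
and on $W$. For $\theta>0$, define
\begin{equation}\label{eq:SZF}
   S=\sum_{i=1}^kM_i,\qquad
   Z=\tr_We^{\theta S},\qquad
   F=\frac{\ln Z}{\theta k}.
\end{equation}
The operator $Z$ on $A^{\otimes k}$ is positive definite. Note that
$G_iM_iG_i=G_i\otimes\Phi(\rho)$.

We use two standard facts.

\begin{fact}[\cite{Dav57,Bha97}]\label{fact:log}
If $X\succeq Y\succ0$, then $\ln X\succeq\ln Y$. If $X\succ0$ and $V$ is an
isometry, then $\ln(V^\dagger XV)\succeq V^\dagger(\ln X)V$.
\end{fact}

\begin{fact}[Nayak~\cite{Nay99}]\label{fact:nayak}
A quantum one-way protocol for random access coding of $N$ bits, without Merlin
and with error at most $1/3$, uses at least $(1-h(1/3))N$ qubits, where $h$ is
the binary entropy in bits.
\end{fact}

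\section{A test with constant completeness}\label{sec:first}

In this section we show that $F$ approximates the value. We bound it from
below in Section~\ref{sec:below} and from above in Section~\ref{sec:above}, and
then choose the parameters.

\subsection{The observable dominates every witness}\label{sec:below}

\begin{lemma}\label{lem:below}
Let $\psi$ purify $\rho$. For every unit vector $\xi\in\calE_j(\psi)$,
\[
    \bra\xi F\ket\xi\ \ge\ v(\rho)-\sqrt{j/k}.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be an optimal witness for $\rho$. Evaluating the partial trace in
a basis containing $\varphi$ gives
$Z\succeq\bra\varphi e^{\theta S}\ket\varphi\succ0$. Apply both parts of
Fact~\ref{fact:log}, with the isometry $V=I\otimes\ket\varphi$, to get
\[
   \ln Z\ \succeq\ \ln\bra\varphi e^{\theta S}\ket\varphi
        \ \succeq\ \theta\bra\varphi S\ket\varphi .
\]
Hence $F\succeq\frac1k\sum_iK_i$, where $K_i$ is
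$K=\bra\varphi M\ket\varphi$ acting on the $i$th copy of $A$. We have
$0\preceq K\preceq I$ and $\bra\psi K\ket\psi=v(\rho)$.

Let $\nu_i=\bra\xi N_i\ket\xi$. The reduced state of $\xi$ on the $i$th factor
has overlap $1-\nu_i$ with $\proj\psi$, so its trace distance from $\proj\psi$
is at most $\sqrt{\nu_i}$. Therefore
$\bra\xi K_i\ket\xi\ge v(\rho)-\sqrt{\nu_i}$. Since $\sum_i\nu_i\le j$, the
Cauchy--Schwarz inequality gives $\frac1k\sum_i\sqrt{\nu_i}\le\sqrt{j/k}$.
\end{proof}

\subsection{A Chernoff bound with a shared register}\label{sec:above}

The terms of $S$ do not commute, so $e^{\theta S}$ does not factor over the
copies. We follow the evolution $e^{uS}$ in a norm that penalizes excitations,
and we decrease the penalty fast enough to pay for the excitations that $S$
creates.

\begin{lemma}\label{lem:chernoff}
Let $\psi$ purify $\rho$, and let $0<\theta\le2$. For every unit vector
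$\xi\in\calE_j(\psi)$,
\[
   \bra\xi Z\ket\xi\ \le\ D\exp\big(\theta k\,v(\rho)+2\theta^2k+4j\big).
\]
\end{lemma}

\begin{proof}
Write $v=v(\rho)$ and $\tau=\theta/2\le1$. Fix a unit vector $\varphi\in W$.
For $0\le u\le\tau$, define
\[
   \gamma(u)=(\tau-u)\Big(1+\frac1\tau\Big),\qquad
   \zeta(u)=e^{\gamma(u)\mathsf N}e^{uS}(\xi\otimes\varphi).
\]
Then $0\le\gamma(u)\le2$. It follows that $\norm{\zeta(0)}\le e^{2j}$, while
$\zeta(\tau)=e^{\tau S}(\xi\otimes\varphi)$.

Let $\hat\zeta=\zeta(u)/\norm{\zeta(u)}$ and
$\nu_i=\|N_i\hat\zeta\|^2$. Differentiating,
\begin{equation}\label{eq:deriv}
   \frac{d}{du}\ln\norm{\zeta(u)}
   =\sum_{i=1}^k\left[-\Big(1+\frac1\tau\Big)\nu_i
    +\operatorname{Re}\bra{\hat\zeta}e^{\gamma\mathsf N}M_i
        e^{-\gamma\mathsf N}\ket{\hat\zeta}\right].
\end{equation}
The operator $M_i$ commutes with $N_{i'}$ for $i'\ne i$, so
\[
  e^{\gamma\mathsf N}M_ie^{-\gamma\mathsf N}
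  =G_iM_iG_i+e^{\gamma}N_iM_iG_i+e^{-\gamma}G_iM_iN_i+N_iM_iN_i .
\]
The first term has norm $v$, and the last has expectation at most $\nu_i$. For
the middle terms, $N_iG_i=0$ gives $N_iM_iG_i=N_i(M_i-\frac12I)G_i$, and hence
$|\bra{\hat\zeta}N_iM_iG_i\ket{\hat\zeta}|\le\frac12\sqrt{\nu_i}$. Consequently,
\[
  \operatorname{Re}\bra{\hat\zeta}e^{\gamma\mathsf N}M_i
        e^{-\gamma\mathsf N}\ket{\hat\zeta}
  \ \le\ v+\sqrt{\nu_i}\cosh\gamma+\nu_i
  \ \le\ v+\frac{\tau\cosh^2\gamma}{4}+\frac{\nu_i}{\tau}+\nu_i .
\]
The terms in $\nu_i$ cancel in~\eqref{eq:deriv}. Since $\cosh^2 2<16$, the
derivative is at most $k(v+4\tau)$. Integrating over $[0,\tau]$ and squaring,
\[
   \bra{\xi\otimes\varphi}e^{\theta S}\ket{\xi\otimes\varphi}
   =\norm{\zeta(\tau)}^2
   \le\exp\big(\theta kv+2\theta^2k+4j\big).
\]
Summing over an orthonormal basis of $W$ proves the lemma.
\end{proof}

\subsection{The test}

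\begin{lemma}\label{lem:test}
Let $M,c,s,\varepsilon$ be as in Theorem~\ref{thm:main}. Take an integer
$j\ge1+\ln D$, and set
\[
    k=\left\lceil\frac{1280\,j}{\varepsilon^2}\right\rceil,\qquad
    \theta=\frac{\varepsilon}{32}.
\]
Let $P$ project onto the eigenvectors of $F$ with eigenvalue at least
$t=(c+s)/2$.
\begin{enumerate}
\item If $v(\rho)\le s$, then $\tr[P\rho^{\otimes k}]\le e^{-16j}$.
\item If $v(\rho)\ge c$ and $\psi$ purifies $\rho$, then
$\bra\xi P\ket\xi\ge1/2$ for every unit vector $\xi\in\calE_j(\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, use $P\preceq e^{-\theta kt}Z$ and apply
Lemma~\ref{lem:chernoff} with no excitations. Since $t-s=\varepsilon/2$,
\[
  \tr[P\rho^{\otimes k}]
  \le D\exp\!\Big(-\theta k\Big(\frac\varepsilon2-2\theta\Big)\Big)
  =D\exp\!\Big(-\frac{7\varepsilon^2k}{512}\Big)
  \le De^{-17j}\le e^{-16j}.
\]

For the second part, write $v=v(\rho)$, and let the random variable $X$ be the
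outcome of measuring $F$ on $\xi$. Then $\E e^{\theta kX}=\bra\xi Z\ket\xi$. By
Lemma~\ref{lem:chernoff} and Markov's inequality,
\[
   \Pr[X\ge v+u]\le e^{-\theta k(u-u_0)},\qquad
   u_0=2\theta+\frac{\ln D+4j}{\theta k}.
\]
Integrating this tail bound gives $\E(X-v)_+\le u_0+1/(\theta k)$.
Lemma~\ref{lem:below} gives $\E(v-X)\le\sqrt{j/k}$. Adding the two,
\begin{equation}\label{eq:lowtail}
   \E(v-X)_+\ \le\ 2\theta+\frac{\ln D+4j+1}{\theta k}+\sqrt{\frac jk}
   \ \le\ \frac\varepsilon{16}+\frac\varepsilon8+\frac\varepsilon{16}
   \ =\ \frac\varepsilon4 .
\end{equation}
As $v-t\ge\varepsilon/2$, Markov's inequality yields $\Pr[X<t]\le1/2$.
\end{proof}

\begin{remark}[Estimation]
The first inequality in~\eqref{eq:lowtail}, and the bound on $\E(X-v)_+$ before
it, hold for all $k$, all $j\ge0$ and all $0<\theta\le2$. Take $j=0$,
$k\ge1+\ln D$ and $\theta=\sqrt{(1+\ln D)/(2k)}$. Then measuring $F$ on
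$\rho^{\otimes k}$ gives
\[
    \E|X-v(\rho)|\le4\sqrt{2(1+\ln D)/k}
\]
for every $\rho$, with no promise on its value.
\end{remark}

\section{Reducing the completeness error}\label{sec:second}

Arrange $2k$ copies of $A$ in $k$ pairs. A string $b\in\{0,1\}^k$ selects one
copy from each pair. Given a projector $P$ on $A^{\otimes k}$, let $P_b$ be $P$
acting on the selected copies, and let
\[
    \overline P=2^{-k}\sum_{b\in\{0,1\}^k}P_b .
\]

\begin{lemma}[Amplification]\label{lem:boost}
Let $j\ge1$ be an integer, and let $T$ project onto the eigenvectors of
$\overline P$ with eigenvalue at least $2^{-j-2}$.
\begin{enumerate}
\item Every state $\rho$ satisfies
$\tr[T\rho^{\otimes2k}]\le2^{j+2}\tr[P\rho^{\otimes k}]$.
\item Let $\psi$ purify $\rho$. If $\bra\xi P\ket\xi\ge1/2$ for every unit
vector $\xi\in\calE_j(\psi)$, then $\tr[T\rho^{\otimes2k}]\ge1-2^{1-j}$.
\end{enumerate}
\end{lemma}

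\begin{proof}
The first part follows from $T\preceq2^{j+2}\,\overline P$.

For the second part, we first find a vector in the range of $P$ that equals
$\psi^{\otimes k}$ up to terms with more than $j$ excitations. Let $\Pi$
project onto $\calE_j(\psi)$. By hypothesis $\Pi P\Pi\succeq\Pi/2$, so there is
$\xi\in\calE_j(\psi)$ with
\[
    \Pi P\xi=\psi^{\otimes k},\qquad\norm\xi\le2 .
\]
Put $\eta=P\xi$. Then
$\norm\eta^2=\langle\xi,\Pi P\xi\rangle=\langle\xi,\psi^{\otimes k}\rangle\le2$.
Moreover, $\eta=\psi^{\otimes k}+r$ with $r\perp\calE_j(\psi)$, and therefore
$\norm r^2=\norm\eta^2-1\le1$.

Next, averaging over $b$ suppresses $r$. Let
$V_b:H^{\otimes k}\to H^{\otimes2k}$ be the isometry that places its input on
the factors selected by $b$, and places $\psi$ on each remaining factor. The
average $V=2^{-k}\sum_bV_b$ is the $k$th tensor power of the map
\[
    J:u\longmapsto\tfrac12(u\otimes\psi+\psi\otimes u).
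\]
We have $J\psi=\psi\otimes\psi$ and $J^\dagger J=\frac12(I+\proj\psi)$. Thus
$V^\dagger V=2^{-\mathsf N}$. As $r$ has at least $j+1$ excitations,
\begin{equation}\label{eq:damp}
   \norm{V\eta-\psi^{\otimes2k}}=\norm{Vr}\le2^{-(j+1)/2}.
\end{equation}

Finally, $V\eta$ lies almost entirely in the range of $T$. Observe that
$P_bV_b\eta=V_bP\eta=V_b\eta$. For any unit vector $y$ in the range of $I-T$,
the Cauchy--Schwarz inequality gives
\[
  |\langle y,V\eta\rangle|
  =\Big|2^{-k}\sum_b\langle P_by,V_b\eta\rangle\Big|
  \le\norm\eta\,\langle y,\overline Py\rangle^{1/2}
  \le2^{-(j+1)/2}.
\]
Hence $\norm{(I-T)V\eta}\le2^{-(j+1)/2}$. Together with~\eqref{eq:damp}, this
gives $\norm{(I-T)\psi^{\otimes2k}}^2\le4\cdot2^{-(j+1)}=2^{1-j}$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $j=\lceil\max\{1+\ln D,\ \log_2(2/\delta)\}\rceil$. Take $k$ and $P$ from
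Lemma~\ref{lem:test}, and take $T$ from Lemma~\ref{lem:boost}. The number of
copies is $n=2\lceil1280j/\varepsilon^2\rceil$, as claimed.

If $v(\rho)\ge c$, the second parts of the two lemmas give
$\tr[T\rho^{\otimes n}]\ge1-2^{1-j}\ge1-\delta$. If $v(\rho)\le s$, their first
parts give $\tr[T\rho^{\otimes n}]\le2^{j+2}e^{-16j}\le2^{1-j}\le\delta$.
\end{proof}

\section{One-way communication}\label{sec:comm}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Apply Theorem~\ref{thm:main} to each $M_y$, with $D=2^w$, $c=2/3$ and $s=1/3$.
This gives projectors $T_y$ on $n=O(w+\log(1/\delta))$ copies of Alice's
register. Alice sends $\rho_x^{\otimes n}$, and Bob measures
$\{T_y,I-T_y\}$. This proves the first part.

For the second part, take $\delta=2^{-2\ell-4}$, so that $n=O(w+\ell)$.
Consider measuring $\{T_y,I-T_y\}$ in turn for all $m=2^\ell$ values of $y$. Fix
$x$, let $\Psi$ purify $\rho_x^{\otimes n}$, and let $C_1,\dots,C_m$ be the
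projectors onto the correct outcomes. These are defined because $f$ is total.
By telescoping,
\[
   \norm{C_m\cdots C_1\Psi-\Psi}
   \le\sum_{i=1}^m\norm{(I-C_i)\Psi}\le m\sqrt\delta=\frac14 .
\]
The procedure therefore outputs the entire row $f(x,\cdot)$ with probability at
least $9/16$. It is a measurement on $an$ qubits, so the traces of its effects
sum to $2^{an}$. The effect belonging to each row that occurs has trace at
least $9/16$. There are thus at most $2^{an+1}$ distinct rows, and Alice can
name hers with $an+1$ bits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rac}]
Random access coding depends on Alice's input, so $a\ge1$. The first part of
Theorem~\ref{thm:comm} gives a protocol without Merlin of cost $O(a(w+1))$. By
Fact~\ref{fact:nayak}, this cost is $\Omega(N)$.
\end{proof}

\begin{remark}[Other settings]
Theorem~\ref{thm:main} has no dependence on $\dim A$. The first part of
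Theorem~\ref{thm:comm} therefore also holds when Alice and Bob share
entanglement to which Merlin has no access, provided that the simulating
protocol may use entanglement too: include Bob's share in $A$. Likewise,
suppose that a property of quantum states can be tested with $q$ copies and a
$w$-qubit proof. Taking $A$ to hold $q$ copies shows that it can be tested with
$O(q(w+\log(1/\delta)))$ copies, error $\delta$, and no proof.
\end{remark}

\section{Optimality and the exact exponent}\label{sec:exact}

Both tightness claims use the same classical verifier. The register $A$ holds a
string $z\in\{0,1\}^D$, the witness is an index $i\in\{1,\dots,D\}$, and the
verifier accepts if $z_i=1$. Let $\rho_0$ be the distribution in which the bits
are independent and each equals $1$ with probability $s$. For $i\ge1$, let
$\rho_i$ be the same distribution, except that $z_i=1$ with probability $c$.
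Then $v(\rho_0)=s$ and $v(\rho_i)=c$.

\subsection{The number of copies}

\begin{lemma}\label{lem:lower}
Let $s=1/2$, $c=1/2+\varepsilon\le1$ and $0<\delta\le1/3$. For the verifier
above, any test with the guarantees of Theorem~\ref{thm:main} uses
\[
    n\ \ge\ \frac{1}{4\varepsilon^2}\ln\Big(1+\frac{D}{9\delta}\Big)
    \ =\ \Omega\!\left(\frac{\log D+\log(1/\delta)}{\varepsilon^2}\right)
\]
copies.
\end{lemma}

\begin{proof}
On diagonal states, a test is a function $g$ from $n$ samples to $[0,1]$. Take
expectations under $\rho_0^{\otimes n}$. The likelihood ratios $L_i$ of
$\rho_i^{\otimes n}$ to $\rho_0^{\otimes n}$ are independent, with mean $1$ and
second moment $(1+4\varepsilon^2)^n$. For $L=\frac1D\sum_iL_i$, we get
\[
   (1-\delta)^2\le(\E gL)^2\le\E g^2\cdot\E L^2
   \le\delta\left(1+\frac{(1+4\varepsilon^2)^n-1}{D}\right).
\]
Since $(1-\delta)^2-\delta\ge1/9$, it follows that
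$e^{4\varepsilon^2n}\ge1+D/(9\delta)$.
\end{proof}

\subsection{Relative entropy}

In the absence of excitations, Lemma~\ref{lem:chernoff} has a sharp form.

\begin{lemma}\label{lem:binomial}
For every state $\rho$ and every $\theta>0$,
\[
   \tr[Z\rho^{\otimes k}]\le D\big(1+v(\rho)(e^\theta-1)\big)^k .
\]
\end{lemma}

\begin{proof}
Let $\psi$ purify $\rho$, and write $v=v(\rho)$. Consider a word
$i_1,\dots,i_p$ with $q$ distinct letters, and the operator on $W$ given by
\[
   B=\bra{\psi^{\otimes k}}M_{i_1}\cdots M_{i_p}\ket{\psi^{\otimes k}}.
\]
Factors whose index does not occur contribute $\braket{\psi|\psi}=1$. For each
index $i$ that does occur, move $\ket\psi_i$ to the left until it meets the
rightmost $M_i$, and move $\bra\psi_i$ to the right until it meets the leftmost
$M_i$. Split every $M_i$ as $M_i^{1/2}M_i^{1/2}$.

Now $B$ is a product of contractions. For each distinct index, this product
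includes the two factors $M_i^{1/2}\ket\psi_i$ and $\bra\psi_iM_i^{1/2}$,
tensored with identities. Each has norm $\norm{\Phi(\rho)}^{1/2}=\sqrt v$.
Therefore $\norm B\le v^q$.

If $Y$ is binomial with parameters $k$ and $v$, then $\E Y^p$ is the sum of
$v^q$ over all words of length $p$. Hence
$\|\bra{\psi^{\otimes k}}S^p\ket{\psi^{\otimes k}}\|\le\E Y^p$. Summing the
exponential series and taking the trace over $W$ gives
$\tr[Z\rho^{\otimes k}]\le D\,\E e^{\theta Y}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Measure $Z$. Monotonicity of relative entropy, followed by the classical
variational formula, gives
\[
   \mathrm{KL}(\Omega_1\|\Omega_0)\ \ge\ \tr[\Omega_1\ln Z]-\ln\tr[\Omega_0Z].
\]
By Lemma~\ref{lem:below} with $j=0$, the first term is at least $\theta kc$.
Lemma~\ref{lem:binomial} bounds the second, so
\[
   \mathrm{KL}(\Omega_1\|\Omega_0)
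   \ \ge\ k\Big(\theta c-\ln\big(1+s(e^\theta-1)\big)\Big)-\ln D .
\]
At $e^\theta=\frac{c(1-s)}{s(1-c)}$, the expression in parentheses equals
$d(c\|s)$.

For tightness, take the classical verifier above, with
$\Omega_0=\rho_0^{\otimes k}$ and $\Omega_1=\frac1D\sum_{i=1}^D\rho_i^{\otimes k}$.
Then $\mathrm{KL}(\Omega_1\|\Omega_0)=k\,d(c\|s)-I_k$, where $I_k$ is the mutual
information between a uniform index $i$ and $k$ samples from $\rho_i$. The
distributions $\rho_i$ are distinct, so $I_k\to\ln D$ as $k\to\infty$.
\end{proof}

\end{document}
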